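\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{problem}{Problem}
\newtheorem*{question}{Question}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}

\title{\textbf{Monogamous entropies are holographic up to a logarithmic factor}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that an entropy function on $n$ parties that satisfies subadditivity and monogamy of mutual information is within a factor $5\log_2 n$ of the cut function of a graph on those parties. Hence every holographic entropy inequality holds for covariant entropies up to this factor.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
The holographic entropy cone consists of the functions $S$ on subsets of $[n]=\{1,\ldots,n\}$ that occur as Ryu--Takayanagi entropies of a static geometry whose boundary is divided into $n$ regions. (We count the purifier among the regions.) Bao, Nezami, Ooguri, Stoica, Sully, and Walter \cite{BNOSSW} showed that these {\it holographic} functions are exactly the minimum cut functions: there is a graph with nonnegative edge weights, having $[n]$ among its vertices, in which $S(X)$ is the least weight of a cut separating $X$ from $X^c=[n]\setminus X$.

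Such a function has $S(\emptyset)=0$ and $S(X)=S(X^c)$. Its mutual information $I(A:B)=S(A)+S(B)-S(A\cup B)$ satisfies
\begin{equation}\label{axioms}
I(A:B)\ge 0,\qquad I(A:B\cup C)\ge I(A:B)+I(A:C)
\end{equation}
for pairwise disjoint $A,B,C$. The first inequality is subadditivity, and the second is the monogamy inequality of Hayden, Headrick, and Maloney \cite{HHM}. We call any real function with these four properties {\it monogamous}.

Monogamous functions are holographic for $n\le 5$, but further inequalities appear at $n=6$ \cite{BNOSSW,HC}. More than $1800$ are known for $n=7$ \cite{HCHJ}, and there are several infinite families \cite{BNOSSW,CSWZ}. Grimaldi and Headrick list the following two among the main open problems about these inequalities.

\begin{problem}[\cite{GH}, Open question 1]\label{prob_structure}
Describe the general structure of the holographic entropy inequalities.
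\end{problem}

\begin{problem}[\cite{GH}, Open question 4]\label{prob_covariant}
Decide whether they remain valid for states that are not static.
\end{problem}

In Problem~\ref{prob_covariant}, entropies are given by the covariant formula of Hubeny, Rangamani, and Takayanagi \cite{HRT}. Czech and Dong \cite{CD} obtained positive results in bulk dimension $2+1$. In arbitrary dimension, Wall \cite{Wall} proved that covariant entropies are monogamous.

For both problems one would like to know how far a monogamous function can be from a holographic one. The best bound that we know of in the literature is a factor of $n-1$, obtained from a Gomory--Hu tree \cite{DDSSS}. That argument needs only strong subadditivity, and under that hypothesis alone a linear factor is unavoidable (Proposition~\ref{ghz}). We show that monogamy reduces it to a logarithm.

\begin{thm}\label{main}
Let $n\ge 2$ and let $S$ be a monogamous function on $[n]$. There are weights $w_{uv}=w_{vu}\ge 0$ such that
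\[
S(X)\le \sum_{u\in X,\ v\notin X}w_{uv}\le 5\log_2(n)\,S(X)
\]
for every $X\subseteq[n]$. The middle term can be taken to be a convex combination of the tree functions $S_T$ of Section~\ref{trees}.
\end{thm}

The middle term is holographic; it is the entropy function of a system of Bell pairs shared between the parties. So, up to a logarithmic factor, \eqref{axioms} implies all the other inequalities at once.

\begin{cor}\label{inequalities}
Let $a_X,b_X\ge 0$, and suppose that $\sum b_XS(X)\le\sum a_XS(X)$ for all holographic $S$ on $[n]$. Then every monogamous $S$ on $[n]$ satisfies
\[
\sum b_XS(X)\le 5\log_2(n)\sum a_XS(X).
\]
\end{cor}

By Wall's theorem this applies to covariant entropies in every dimension. Thus we answer Problems~\ref{prob_structure} and \ref{prob_covariant} up to a factor $5\log_2 n$. We do not settle either of them in its exact form.

The closest earlier results assume that $S$ already comes from a graph. R\"acke \cite{Racke} approximated the cuts of a graph within $O(\log n)$ by a convex combination of trees. For minimum cut functions, Moitra \cite{Moitra} obtained a graph on $[n]$ with factor $O(\log n/\log\log n)$, and Englert et al.\ \cite{EGKRTT} obtained a convex combination of trees with factor $O(\log n)$. We follow these papers in using the minimax theorem, and we take from Fakcharoenphol, Rao, and Talwar \cite{FRT} the use of a random order and a random geometric sequence of scales. Their estimates are made one edge at a time, however, and a monogamous function has no edges. The replacement is Lemma~\ref{key}.

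The order $\log n$ is optimal for convex combinations of trees (Proposition~\ref{cube}). For arbitrary weights $w_{uv}$, a factor of order $\sqrt{\log n}/\log\log n$ is needed even when $S$ is holographic \cite{MM}. If the approximating graph is allowed additional vertices, we have no lower bound that grows with $n$.
\begin{question}
Is every monogamous function within an absolute constant factor of a holographic one?
\end{question}

Section~\ref{notation} sets up notation and records the consequences of \eqref{axioms} that we need. Section~\ref{construction} constructs a random tree and proves Theorem~\ref{main}. Section~\ref{consequences} gives the application to covariant entropies and the examples that limit possible improvements.

\section{Notation}\label{notation}

In this section and the next, $S$ is a fixed monogamous function on $[n]$.

\subsection{Mutual information}
Since $I(A:A^c)=2S(A)$, the function $S$ is nonnegative. Let $A,B_1,\ldots,B_m$ be pairwise disjoint. Splitting $A^c$ into the $B_k$ and a remainder, and applying \eqref{axioms} repeatedly, gives
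\begin{equation}\label{sharing}
\sum_{k=1}^m I(A:B_k)\le 2S(A).
\end{equation}
From here on, the monogamy inequality is used only through \eqref{sharing}.

With $A=X\cap Y$, $B_1=X\setminus Y$ and $B_2=Y\setminus X$, inequality \eqref{sharing} reads $S(B_1)+S(B_2)\le S(X)+S(Y)$. By subadditivity, the symmetric difference therefore satisfies
\begin{equation}\label{triangle}
S(X\bigtriangleup Y)\le S(X)+S(Y).
\end{equation}

For $B\subseteq C\subseteq[n]$, put
\[
e(B,C)=\tfrac12 I(B:C^c)=\tfrac12\bigl(S(B)+S(C)-S(C\setminus B)\bigr)\ge 0.
\]
For the cut function of a graph on $[n]$, this is the weight of the edges that leave $C$ from a point of $B$. In general $e(\emptyset,C)=e(B,[n])=0$, and expanding the definitions gives
\begin{align}
S(C)&=e(B,C)+e(C\setminus B,C),\label{split}\\
S(B)&=e(B,C)+\tfrac12 I(B:C\setminus B).\label{new}
\end{align}

\subsection{Trees}\label{trees}
We say that $X$ {\it separates} two points if it contains exactly one of them. Let $T$ be a tree with vertex set $[n]$. Deleting an edge $uv$ divides $[n]$ into a set $A_{uv}$ and its complement, and we give the edge the weight $S(A_{uv})$. The cut function of this weighted tree is
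\[
S_T(X)=\sum_{\substack{uv\in T\\ X\text{ separates }u,v}}S(A_{uv}).
\]

To compare it with $S$, let $X\ne[n]$, choose a root outside $X$, and take each $A_{uv}$ to be the side away from the root. A point lies in $X$ exactly when its path to the root contains an odd number of edges separated by $X$. So $X$ is the symmetric difference of the sets $A_{uv}$ over the edges that it separates, and \eqref{triangle} gives
\begin{equation}\label{dominate}
S(X)\le S_T(X).
\end{equation}

\subsection{Cells}
The {\it cells} of a list $X_1,\ldots,X_m$ of subsets of $[n]$ are the nonempty sets $Y_1\cap\cdots\cap Y_m$ with $Y_k\in\{X_k,X_k^c\}$. They partition $[n]$. Repetitions in the list are allowed, and the empty list has the single cell $[n]$.

A {\it marked list} is a list in which some entries are distinguished. If $C$ is a cell of the whole list, then $\widehat C$ denotes the cell of the sublist of marked entries that contains $C$.

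\section{The construction}\label{construction}
Fix a probability distribution $\nu$ on the nonempty proper subsets of $[n]$, with every $\nu_X>0$. Put
\[
J=\sum_X\nu_XS(X),\qquad d(u,v)=\sum_{X\text{ separates }u,v}\nu_X.
\]
We want a tree $T$ for which the cost
\[
\sum_X\nu_XS_T(X)=\sum_{uv\in T}S(A_{uv})\,d(u,v)
\]
is at most $5\log_2(n)J$.

We first build nested partitions by sampling sets from $\nu$, much as coordinates are sampled in \cite{IM}. Take a Poisson process of rate $1$ on $(0,\infty)$, and attach to each arrival an independent set with law $\nu$. Independently, choose $\theta$ uniformly in $[0,1]$. For $i\in\mathbb{Z}$, let $\PP_i$ be the partition of $[n]$ into the cells of the sets that have arrived by time $4^{i+\theta}$. Each $C\in\PP_i$ lies in a unique $C^+\in\PP_{i-1}$. Almost surely $\PP_i=\{[n]\}$ for $i\ll 0$, and $\PP_i$ consists of singletons for $i\gg 0$.

Next choose an independent uniformly random linear order on $[n]$, and let $z(C)$ be the first element of $C$. The graph $T$ has an edge from $z(C)$ to $z(C^+)$ for each $i$ and each $C\in\PP_i$ with $z(C)\ne z(C^+)$.

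The following quantities will measure the cost of $T$. For nonempty $C\subseteq W\subseteq[n]$, let
\[
\rho(C,W)=\sum_X\nu_X\sum_{\substack{Y\in\{X,X^c\}\\ C\cap Y\ne\emptyset}}e(C\cap Y,C)\,\ln\frac{|W|}{|W\cap Y|}\ \ge 0.
\]
For $0<p\le1$ and $m\ge 0$, draw $m$ independent sets from $\nu$, mark each one independently with probability $p$, and let
\[
r_m(p)=\EE\sum_{C}\rho(C,\widehat C),
\]
where $C$ runs over the cells of the list. Since $e(B,[n])=0$, we have $r_0(p)=0$.

\begin{proof}[Proof of Theorem~\ref{main}]
We establish three statements:
\begin{enumerate}[(a)]
\item $T$ is a tree, and its cost is
\[
\sum_{i\in\mathbb{Z}}\sum_{C\in\PP_i}S(C)\,d\bigl(z(C),z(C^+)\bigr).
\]
\item The expected cost of $T$ is at most
\[
\frac{1}{\ln 4}\sum_{m\ge1}\frac{r_m(1)+r_m(1/4)}{m}.
\]
\item For $0<p\le 1$, we have $\sum_{m\ge1}r_m(p)/m\le (2/p)\,J\ln n$.
\end{enumerate}

For (a), note that a point which is first in its part of $\PP_i$ remains first in its part of every later partition. So each $v\ne z([n])$ is equal to $z(C)$ for exactly one pair $(i,C)$ with $C\in\PP_i$ and $z(C)\ne z(C^+)$. Call $z(C^+)$ the parent of $v$. Parents precede their children in the linear order, so $T$ is a tree rooted at $z([n])$.

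It remains to see that the edge from $v$ to its parent is the only edge of $T$ leaving $C$, for then it has weight $S(C)$. Any other point of $C$ is not first in its part of $\PP_i$, so its parent is $z(U)$ for some $U\subseteq C$. Now suppose that a point $u\notin C$ has parent $z(U)\in C$, where $U\ni u$ is a part of some $\PP_j$. Then $U$ meets $C$ without being contained in it, so $U\supseteq C^+$. This forces $z(U)=z(C^+)=z(C)$, a contradiction.

For (b), let $C\subseteq[n]$ and $u,v\in[n]$. If $X$ separates $u$ and $v$, then each $Y\in\{X,X^c\}$ omits exactly one of the two points. By \eqref{split} and $e\ge0$, it follows that
\[
S(C)\,d(u,v)\le\sum_X\nu_X\sum_{\substack{Y\in\{X,X^c\}\\ C\cap Y\ne\emptyset}}e(C\cap Y,C)\,\bigl(\mathbf 1_{u\notin Y}+\mathbf 1_{v\notin Y}\bigr).
\]
We take $u=z(C)$ and $v=z(C^+)$ and average over the linear order, keeping the partitions fixed. If $W\cap Y\neq\emptyset$, the probability that $z(W)\notin Y$ is
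\[
1-\frac{|W\cap Y|}{|W|}\le\ln\frac{|W|}{|W\cap Y|}.
\]
So the average of $S(C)\,d(z(C),z(C^+))$ is at most $\rho(C,C)+\rho(C,C^+)$.

Now fix $\theta$ and $i$, and put $t=4^{i+\theta}$. The number of arrivals by time $t$ is Poisson with mean $t$. Given this number, the unordered arrival times are independent and uniform on $(0,t]$, so each is at most $t/4$ with probability $1/4$, independently. If we mark these early arrivals, then $C^+=\widehat C$. Hence
\[
\EE\sum_{C\in\PP_i}\bigl(\rho(C,C)+\rho(C,C^+)\bigr)=R(t),
\]
where
\[
R(t)=\sum_{m\ge1}\frac{t^m\exp(-t)}{m!}\bigl(r_m(1)+r_m(1/4)\bigr).
\]
All terms are nonnegative, so we may sum over $i$ and average over $\theta$. The expected cost is then at most
\[
\int_{-\infty}^{\infty}R(4^s)\,ds=\frac1{\ln4}\int_0^\infty R(t)\,\frac{dt}{t}.
\]
Since $\int_0^\infty t^{m-1}\exp(-t)\,dt=(m-1)!$, this proves (b).

Statement (c) is Lemma~\ref{key} below. Together, (b) and (c) bound the expected cost by
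\[
\frac{(2+8)J\ln n}{\ln4}=\alpha J,\qquad\text{where }\alpha=5\log_2 n.
\]
Therefore
\[
\min_T\sum_X\nu_X\bigl(S_T(X)-\alpha S(X)\bigr)\le0,
\]
where the minimum is over the finitely many trees on $[n]$. The left side is continuous in $\nu$, so the inequality also holds when some $\nu_X$ vanish. By the minimax theorem, there is a probability distribution $(\pi_T)$ on trees such that
\[
\sum_T\pi_TS_T(X)\le\alpha S(X)
\]
for every nonempty proper subset $X$. The left side is the cut function of a weighted graph on $[n]$, and it is at least $S(X)$ by \eqref{dominate}. For $X=\emptyset$ and $X=[n]$, all terms vanish.
\end{proof}

The remaining estimate comes from a potential function on marked lists. The point is that, by \eqref{sharing}, the total effect of deleting the entries one at a time is at most the potential itself. This is the summation condition that appears in the definition of a self-bounding function \cite{BLM}, and here it holds with a surplus that pays for $\rho$.

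\begin{lemma}\label{key}
For $0<p\le1$,
\[
\sum_{m\ge1}\frac{r_m(p)}{m}\le\frac{2J\ln n}{p}.
\]
\end{lemma}
\begin{proof}
For a marked list $X_1,\ldots,X_m$, define
\[
F=\sum_CS(C)\ln|\widehat C|\ \ge0,
\]
where $C$ runs over the cells. Let $F_k$ be the same quantity for the list with the $k$th entry deleted. Each cell $C$ of the full list lies in a cell $C_k$ of this shorter list. Let $W_k(C)\supseteq C_k$ be the cell of the marked entries of the shorter list that contains $C$.

Each cell of the shorter list is a union of one or two cells of the full list. Thus \eqref{split} and \eqref{new} give, respectively,
\begin{align*}
F_k&=\sum_Ce(C,C_k)\ln|W_k(C)|,\\
F&=\sum_C\Bigl(e(C,C_k)+\tfrac12I(C:C_k\setminus C)\Bigr)\ln|\widehat C|,
\end{align*}
with both sums over the cells of the full list. Subtracting,
\begin{equation}\label{difference}
F-F_k=\frac12\sum_CI(C:C_k\setminus C)\ln|\widehat C|-L_k,
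\end{equation}
where
\[
L_k=\sum_Ce(C,C_k)\ln\frac{|W_k(C)|}{|\widehat C|}.
\]

The set $C_k\setminus C$ consists of the points that are separated from $C$ by the $k$th entry and by no other entry. For fixed $C$, these $m$ sets are therefore pairwise disjoint and disjoint from $C$, and \eqref{sharing} gives $\sum_kI(C:C_k\setminus C)\le2S(C)$. Since $\ln|\widehat C|\ge0$, summing \eqref{difference} over $k$ yields
\begin{equation}\label{selfbounding}
\sum_{k=1}^m(F-F_k)\le F-\sum_{k=1}^mL_k.
\end{equation}

Now let the marked list be random, as in the definition of $r_m(p)$, and put $f_m=\EE F$. Then $\EE F_k=f_{m-1}$. If the $k$th entry is unmarked, then $W_k(C)=\widehat C$ and $L_k=0$. If it is marked, let $Y\in\{X_k,X_k^c\}$ be the side containing $C$, so that $C=C_k\cap Y$ and $\widehat C=W_k(C)\cap Y$. Grouping the terms of $L_k$ by the cell $C_k$, and averaging over $X_k$ with the other entries fixed, produces exactly the sum of the values $\rho(C_k,W_k(C))$ over the cells of the shorter list. Hence $\EE L_k=p\,r_{m-1}(p)$, and the expectation of \eqref{selfbounding} is
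\[
m(f_m-f_{m-1})\le f_m-mp\,r_{m-1}(p).
\]
For $m\ge2$, this rearranges to
\[
p\,\frac{r_{m-1}(p)}{m-1}\le\frac{f_{m-1}}{m-1}-\frac{f_m}{m}.
\]
The right side telescopes and $f_m\ge0$, so $p\sum_{m\ge1}r_m(p)/m\le f_1$. A list with the single entry $X$ has cells $X$ and $X^c$, so $f_1\le2J\ln n$.
\end{proof}

\section{Consequences and examples}\label{consequences}

To prove Corollary~\ref{inequalities}, let $Q$ be the cut function supplied by Theorem~\ref{main}. It is holographic, so
\[
\sum b_XS(X)\le\sum b_XQ(X)\le\sum a_XQ(X)\le5\log_2(n)\sum a_XS(X).
\]

For the application to covariant entropies we work in the setting of \cite{Wall}: a classical asymptotically anti-de Sitter spacetime that obeys the null curvature condition and in which maximin surfaces exist, with any infinite areas regulated by a common cutoff. Wall proves that the extremal areas attached to disjoint regions of a boundary Cauchy slice satisfy strong subadditivity and the monogamy inequality. If the $n$ regions partition the slice, complementary unions have the same extremal surface, so the entropy function is monogamous. Theorem~\ref{main} gives the following.

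\begin{cor}
In this setting, let $S$ be the covariant entropy function of $n\ge2$ regions that partition a Cauchy slice of the boundary. There is a holographic function $Q$ with $S\le Q\le5\log_2(n)\,S$.
\end{cor}

Next we check that monogamy cannot be replaced by any inequalities valid for all quantum states. The GHZ state of $n$ qubits has entropy $1$ on every nonempty proper subset.

\begin{prop}\label{ghz}
If $Q$ is monogamous and $1\le Q(X)\le\alpha$ for every nonempty proper subset $X$ of $[n]$, then $\alpha\ge n/4$.
\end{prop}
\begin{proof}
After averaging over permutations, we may assume that $Q(X)=q_{|X|}$. Apply \eqref{sharing} with $|A|=k$ and the $n-k$ singletons outside $A$. This gives
\[
q_{k+1}\ge q_1+\frac{n-k-2}{n-k}\,q_k\qquad(1\le k\le n-2).
\]
By induction $q_k\ge q_1k(n-k)/(n-1)$. Now take $k=\lfloor n/2\rfloor$.
\end{proof}

For convex combinations of trees, only the constant in Theorem~\ref{main} can be improved. Logarithmic lower bounds of this kind go back to \cite{AKPW}; we include a proof in the form needed here.

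\begin{prop}\label{cube}
Let $k$ be sufficiently large, let $n=2^k$, and let $S$ be the cut function of the cube graph on $\{0,1\}^k$. If some convex combination of the functions $S_T$ is at most $\alpha S$, then $\alpha\ge k/40$.
\end{prop}
\begin{proof}
We may assume that $\alpha\le k$. Let $d$ be the Hamming distance. Summing the hypothesis over the $k$ coordinate cuts, each of which has $S=n/2$, we find a tree $T$ with
\[
\sum_{uv\in T}S(A_{uv})\,d(u,v)\le\alpha kn/2.
\]
Root $T$ at a centroid and take $A_{uv}$ away from the root, so that $|A_{uv}|\le n/2$. We use the edge isoperimetric inequality $S(A)\ge|A|\log_2(n/|A|)$ for the cube \cite{Harper}; in particular, $S(A_{uv})\ge|A_{uv}|$.

Call a vertex heavy if its subtree has more than $\sqrt n$ vertices. The displayed bound shows that there are at most $1+k^2\sqrt n/2$ heavy vertices. By Hoeffding's inequality, a Hamming ball of radius $k/20$ has at most $n\exp(-0.405k)$ points. Since $\sqrt n<\exp(0.35k)$, for large $k$ at least $n/2$ points are at distance more than $k/20$ from every heavy vertex.

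The path from such a point to its first heavy ancestor has $d$-length at least $k/20$. Every edge $uv$ on it has $|A_{uv}|\le\sqrt n$, and hence $S(A_{uv})\ge|A_{uv}|\,k/2$. An edge $uv$ lies on at most $|A_{uv}|$ of these paths. Therefore
\[
\frac{\alpha kn}{2}\ge\frac k2\cdot\frac n2\cdot\frac k{20}.\qedhere
\]
\end{proof}

Finally, a holographic function $S$ always dominates the cut function of a graph on $[n]$ that agrees with it on every single party. This follows from the multiflow theorem of Lov\'asz and Cherkassky (see \cite{CHHHSW}). It does not extend to monogamous functions. Indeed, associate to a function $S$ with $S(\emptyset)=0$ and $S(X)=S(X^c)$ the divisor class
\[
\sum_{\substack{\{X,X^c\}\\ |X|,|X^c|\ge2}}S(X)\Delta_X-\sum_{i=1}^nS(\{i\})\psi_i
\]
on the moduli space $\overline M_{0,n}$. Cut functions of graphs on $[n]$ give the zero class, and the second inequality in \eqref{axioms} says that the class is nonnegative on all one-dimensional strata. Pixton \cite{Pixton} found such a class on $\overline M_{0,12}$ that is not a nonnegative combination of boundary divisors. After adding a large multiple of the cut function of the complete graph, the corresponding $S$ is monogamous. If a cut function $Q\le S$ agreed with $S$ on singletons, then $S-Q$ would express Pixton's class as a nonnegative combination of boundary divisors.

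\begin{thebibliography}{99}

\bibitem{AKPW}
N.~Alon, R.~Karp, D.~Peleg, and D.~West, \emph{A graph-theoretic game and its application to the $k$-server problem}, SIAM J. Comput. \textbf{24} (1995), 78--100.

\bibitem{BNOSSW}
N.~Bao, S.~Nezami, H.~Ooguri, B.~Stoica, J.~Sully, and M.~Walter, \emph{The holographic entropy cone}, J. High Energy Phys. (2015), no.~9, 130.

\bibitem{BLM}
S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{A sharp concentration inequality with applications}, Random Structures Algorithms \textbf{16} (2000), 277--292.

\bibitem{CHHHSW}
S.~Cui, P.~Hayden, T.~He, M.~Headrick, B.~Stoica, and M.~Walter, \emph{Bit threads and holographic monogamy}, Comm. Math. Phys. \textbf{376} (2020), 609--648.

\bibitem{CD}
B.~Czech and X.~Dong, \emph{Holographic entropy cone with time dependence in two dimensions}, J. High Energy Phys. (2019), no.~10, 177.

\bibitem{CSWZ}
B.~Czech, S.~Shuai, Y.~Wang, and D.~Zhang, \emph{Holographic entropy inequalities and the topology of entanglement wedge nesting}, arXiv:2309.15145.

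\bibitem{DDSSS}
N.~Devanur, S.~Dughmi, R.~Schwartz, A.~Sharma, and M.~Singh, \emph{On the approximation of submodular functions}, arXiv:1304.4948.

\bibitem{EGKRTT}
M.~Englert, A.~Gupta, R.~Krauthgamer, H.~R\"acke, I.~Talgam-Cohen, and K.~Talwar, \emph{Vertex sparsifiers: new results from old techniques}, SIAM J. Comput. \textbf{43} (2014), 1239--1262.

\bibitem{FRT}
J.~Fakcharoenphol, S.~Rao, and K.~Talwar, \emph{A tight bound on approximating arbitrary metrics by tree metrics}, J. Comput. System Sci. \textbf{69} (2004), 485--497.

\bibitem{GH}
G.~Grimaldi and M.~Headrick, \emph{Holographic entropy inequalities \& typical states}, arXiv:2610.33905.

\bibitem{Harper}
L.~Harper, \emph{Optimal assignments of numbers to vertices}, J. Soc. Indust. Appl. Math. \textbf{12} (1964), 131--135.

\bibitem{HHM}
P.~Hayden, M.~Headrick, and A.~Maloney, \emph{Holographic mutual information is monogamous}, Phys. Rev. D \textbf{87} (2013), 046003.

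\bibitem{HC}
S.~Hern\'andez-Cuenca, \emph{Holographic entropy cone for five regions}, Phys. Rev. D \textbf{100} (2019), 026004.

\bibitem{HCHJ}
S.~Hern\'andez-Cuenca, V.~Hubeny, and F.~Jia, \emph{Holographic entropy inequalities and multipartite entanglement}, arXiv:2309.06296.

\bibitem{HRT}
V.~Hubeny, M.~Rangamani, and T.~Takayanagi, \emph{A covariant holographic entanglement entropy proposal}, J. High Energy Phys. (2007), no.~7, 062.

\bibitem{IM}
P.~Indyk and R.~Motwani, \emph{Approximate nearest neighbors: towards removing the curse of dimensionality}, Proc. 30th STOC (1998), 604--613.

\bibitem{MM}
K.~Makarychev and Y.~Makarychev, \emph{Metric extension operators, vertex sparsifiers and Lipschitz extendability}, Israel J. Math. \textbf{212} (2016), 913--959.

\bibitem{Moitra}
A.~Moitra, \emph{Approximation algorithms for multicommodity-type problems with guarantees independent of the graph size}, Proc. 50th FOCS (2009), 3--12.

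\bibitem{Pixton}
A.~Pixton, \emph{A non-boundary nef divisor on $\overline{M}_{0,12}$}, arXiv:1112.5512.

\bibitem{Racke}
H.~R\"acke, \emph{Optimal hierarchical decompositions for congestion minimization in networks}, Proc. 40th STOC (2008), 255--264.

\bibitem{Wall}
A.~Wall, \emph{Maximin surfaces, and the strong subadditivity of the covariant holographic entanglement entropy}, Classical Quantum Gravity \textbf{31} (2014), 225007.

\end{thebibliography}

\end{document}
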